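\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Scalar reconstructions of strange attractors:\\
The exact topological degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topology of a chaotic attractor reconstructed from one measured signal depends on the reconstruction. Existing classifications list the embeddings of a bounding torus without deciding which of them a scalar signal can produce. We prove that every embedding is produced, up to isotopy, by the derivatives or delays of a suitable observable. This holds in every dimension $n\ge3$, with only $n$ coordinates, for attractors of any genus $g$ that have a Poincar\'e section made of disks and no equilibria other than Lorenz-type saddles. For $n=3$ the linking numbers found in reconstructions are exactly those obtained from one embedding by a sign and the addition of a symmetric integer form on homology. For $n\ge4$ there are exactly $2^{g+1}$ classes of reconstructions. For annular attractors of van der Pol type we find infinitely many reconstructions that are not related by parity, global torsion, and knot type.
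\end{abstract}

\maketitle

\section{Introduction}

An experiment on a chaotic system usually records one function $h$ of the state. The attractor is rebuilt by using derivatives or delayed values of this signal as coordinates \cite{Packard,Takens}. A generic $h$ gives an embedding when the number of coordinates exceeds twice the dimension \cite{Takens,SYC}. Topological analysis works well below this bound: it uses three coordinates for a three-dimensional flow, so that periodic orbits can link \cite{ToC}.

Romanazzi, Lefranc, and Gilmore \cite{RLG} asked how the outcome of such an analysis depends on the embedding. For an attractor in a solid torus they found three degrees of freedom, namely parity, global torsion, and knot type, and one invariant, the stretching and squeezing mechanism. Gilmore, Letellier, and Romanazzi \cite{GLR} extended this to bounding tori \cite{TG} of higher genus. Cross and Gilmore \cite{CG09,CG10} then determined the labels that distinguish embeddings of dissipative three-dimensional systems in $\R^3$, $\R^4$, and $\R^5$.

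These works classify arbitrary embeddings of a region around the attractor. Reconstructions from a signal could form a smaller class, or a larger one, as two examples show. (1) In the coordinates $(h,\dot h,\ddot h)$ trajectories are strongly constrained. Their projections to the $(h,\dot h)$ plane move to the right above the axis and to the left below it. All crossings above the axis have one sign and all those below have the other \cite{Vas,BW}. Moreover, the shape of an orbit determines its period. (2) The attractor of a driven van der Pol oscillator can surround a repelling orbit. A reconstruction need not be one-to-one near that orbit, so it need not embed the solid torus at all.

The question is therefore this: exactly which topologies can be obtained by reconstructing a given attractor from one signal? Several were found in the delay embeddings of one model \cite{TNG}. For a single closed curve, Vassiliev \cite{Vas} proved that every knot type has the form $(h,\dot h,\ddot h)$; see also \cite{BW,EW}. For an attractor one must treat an open set of trajectories with a single function, keep all of them disjoint, and respect their travel times. We know of no published result that realizes the embedding classes of an attractor in this way.

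We answer the question for attractors with a disk section, defined in Sec.~\ref{sec:assume}. The class contains attractors of every genus, and also higher-dimensional attractors, a case left open in \cite{RLG}. The answer is that the constraints in example (1) exclude nothing: every embedding is isotopic to a reconstruction (Theorem~\ref{thm:main}). This gives the exact number of reconstruction classes in dimensions above three (Theorem~\ref{thm:count}) and the exact range of linking numbers in dimension three (Theorem~\ref{thm:link}). Example (2), in contrast, leads to a degree of freedom that is absent from the list in \cite{RLG} (Theorem~\ref{thm:annulus}).

\section{Assumptions}
\label{sec:assume}

All maps are smooth. We use three assumptions.

\begin{enumerate}
\item $X$ is a vector field with flow $\varphi_t$ on a manifold of dimension $n\ge3$. It points inward along the boundary of a compact connected region $N$. The attractor is $A=\bigcap_{t\ge0}\varphi_t(N)$.

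\item $N$ can be embedded in $\R^n$.

\item The attractor has a {\it disk section}. This is a finite union $\Sigma\subset N$ of disjoint closed $(n-1)$-disks, transverse to $X$ and with interiors in ${\rm int}\,N$. Together with a finite, possibly empty, set $E\subset A$ of equilibria it has the following properties.

(a) Each disk contains at most one {\it cut}. A cut is an equatorial $(n-2)$-disk whose points tend to a point of $E$ without returning to $\Sigma$. Every other point of $\Sigma$ has a first return, and it lies in ${\rm int}\,\Sigma$.

(b) At each $e\in E$ the eigenvalues are simple. One is $\lambda>0$, one is $-\mu<0$, and the others have real parts below $-\mu$. Both unstable separatrices meet $\Sigma$, first in its interior. The trajectories from cuts that tend to $e$ all arrive tangent to the same half-line of the $-\mu$ eigenspace.

(c) Every backward trajectory in $A$ meets $\Sigma$ or tends to a point of $E$.
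\end{enumerate}

Assumption (2) does not ask for an embedding made from a time series. It holds automatically for a system of $n$ autonomous equations, or of $n-1$ periodically driven equations.

Assumption (3) holds with one disk and $E=\emptyset$ when $N=D^{n-1}\times S^1$ and the phase on $S^1$ increases along the flow. For $n=3$ this is the class treated in \cite{RLG}. For $n\ge4$ it allows several positive Lyapunov exponents, since no hyperbolicity is required. A geometric Lorenz attractor \cite{GW} has one disk, one cut, and one saddle. Further disks and saddles give higher genus. By the {\it genus} $g$ we mean the rank of $H_1(N;\Z)$.

\section{Preliminary Remarks}
\label{sec:prelim}

An observable $h:N\to\R$ defines the map
\begin{equation}
\Phi_h=(h,Xh,\dots,X^{n-1}h),
\end{equation}
where $Xh$ is the time derivative of $h$. We call $\Phi_h$ a {\it reconstruction} if it is an embedding of $N$. Two embeddings are {\it isotopic} if they are joined by a smooth family of embeddings. Isotopy preserves all knot and link types of periodic orbits.

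It is enough to work close to $A$. Every neighborhood of $A$ contains $\varphi_T(N)$ for large $T$. Also $\Phi_h\circ\varphi_T=\Phi_{h\circ\varphi_T}$, and every embedding $\iota$ of $N$ is isotopic to $\iota\circ\varphi_T$. So if $\Phi_h$ is an embedding isotopic to $\iota$ near $A$, then $h\circ\varphi_T$ gives a reconstruction of $N$ isotopic to $\iota$.

We use three standard facts \cite{Hirsch}. A map that is $C^1$-close to an embedding of a compact manifold is an embedding isotopic to it. Isotopies of compact manifolds extend to the ambient space. Two embeddings in $\R^n$ of a finite disjoint union of $n$-balls are isotopic if their orientations agree on each ball (the disk theorem).

Under assumption (3), $A$ has a neighborhood $H\subset N$ that is a connected handlebody, that is, a ball with finitely many tubes attached. This is shown in the Appendix. For large $T$ the maps
\begin{equation}
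N\xrightarrow{\ \varphi_T\ }H\subset N
\label{eq:retract}
\end{equation}
compose to an embedding isotopic to the identity.

Three tasks remain: to find the isotopy classes that contain reconstructions (Sec.~\ref{sec:emb}), to identify what they have in common (Sec.~\ref{sec:mech}), and to compute how they differ (Sec.~\ref{sec:ind}).

\section{Embeddings from One Observable}
\label{sec:emb}

\subsection{Realization}

\begin{theorem}\label{thm:main}
Under assumptions (1)--(3), every embedding $\iota:N\to\R^n$ is isotopic to a reconstruction $\Phi_h$. For all small $\tau>0$ the delay map $(h,h\circ\varphi_\tau,\dots,h\circ\varphi_{(n-1)\tau})$ is an embedding in the same class.
\end{theorem}

The observable is constructed in the Appendix. The statement about delays follows from the first one. Divided differences are obtained from the delay coordinates by a triangular matrix with positive diagonal, and, suitably normalized, they converge to $\Phi_h$ in $C^1$ as $\tau\to0$.

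For a solid torus in three dimensions, the theorem says that every combination of parity, global torsion, and knot type is produced by some measurement of the same system. The vector field and its time parametrization are not altered.

{\bf Remark.} The theorem fails for $n=2$, where a reconstructed limit cycle always runs clockwise. Some condition on equilibria is also needed: if $\Phi_h$ is an immersion at $e$, then $DX(e)$ is similar to a companion matrix.

Assumption (3) can be dropped for embeddings that wind around an axis.

\begin{corollary}\label{cor:braid}
Assume (1). Let $\iota:N\to\R^n$ be an embedding that misses the axis $x_1=x_2=0$, and suppose that the angle $\theta$ about this axis satisfies $\dot\theta>0$ on $N$. Then $\iota$ is isotopic to a reconstruction.
\end{corollary}

\pf Enclose $\iota(N)$ in the interior of a solid torus of revolution $D^{n-1}\times S^1$. Using a partition of unity, extend $\iota_*X$ to this solid torus so that $\dot\theta>0$ everywhere and the field points inward on the boundary. Apply Theorem~\ref{thm:main} to the extended field and restrict the result to $\iota(N)$. \epf

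\subsection{Higher dimensions}

\begin{theorem}\label{thm:count}
Under assumptions (1)--(3) with $n\ge4$, there are exactly $2^{g+1}$ isotopy classes of reconstructions. They are distinguished by parity and by $g$ torsions modulo $2$.
\end{theorem}

\pf By Theorem~\ref{thm:main} it suffices to count embeddings. The derivative of an embedding trivializes the tangent bundle. We show that isotopy classes correspond bijectively to homotopy classes of trivializations.

For $H$ this is standard. Two embeddings with the same orientation can be made to agree on the ball. They can then be made to agree on the cores of the tubes, because arcs do not knot or link for $n\ge4$. On each tube they now differ by an element of $\pi_1SO(n-1)=\Z_2$. This element can be changed by a full twist, and it is detected by the derivative because $\pi_1SO(n-1)\to\pi_1SO(n)$ is an isomorphism.

The maps (\ref{eq:retract}) transfer the result to $N$. Embeddings of $N$ with homotopic derivatives are isotopic on $H$, and hence on $N$. A trivialization over $N$ is realized on $H$, and hence on $N$.

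Finally, (\ref{eq:retract}) makes $N$ a homotopy retract of a finite graph. So $N$ is aspherical with free fundamental group, and has the homotopy type of a wedge of $g$ circles. There are $2\cdot2^g$ homotopy classes of maps from this space to $GL(n,\R)$. \epf

In particular, a hyperchaotic attractor with trapping region $D^{n-1}\times S^1$ and increasing phase has exactly four classes of reconstructions.

\section{Mechanisms}
\label{sec:mech}

In \cite{RLG} the mechanism is the order in which the branches of a branched manifold separate and are joined again. Its invariance does not need assumption (3), or a bounding torus.

Let $\iota_0,\iota_1$ be embeddings of $N$. Since $N$ is connected, their orientations either agree everywhere or disagree everywhere. This defines the parity $\epsilon=\pm1$. Choose disjoint balls in $N$, for instance around the places where stretching and squeezing occur. If $\epsilon=-1$, compose $\iota_1$ with a reflection. By the disk theorem an ambient isotopy then makes $\iota_1$ equal to $\iota_0$ on all these balls at once. The arrangement of orbit segments in each ball is therefore the same in all reconstructions, up to one common mirror image.

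Theorem~\ref{thm:main} supplies the converse for attractors with a disk section. The tubes of $H$ can be knotted, linked, and twisted in any way, and the result is still isotopic to a reconstruction.

\section{Topological Indices}
\label{sec:ind}

In this section $n=3$. We write $L_\iota(\alpha,\beta)$ for the linking number of the images of disjoint 1-cycles $\alpha,\beta$ in $N$, such as periodic orbits.

\subsection{The range of the linking numbers}

\begin{theorem}\label{thm:link}
Assume (1) and (2), and fix an embedding $\iota_0$.

(a) For every embedding $\iota$, with parity $\epsilon$ relative to $\iota_0$, there is a symmetric integer bilinear form $B$ on $H_1(N;\Z)$ such that
\begin{equation}
L_\iota(\alpha,\beta)=\epsilon L_{\iota_0}(\alpha,\beta)+B([\alpha],[\beta]).
\label{eq:link}
\end{equation}

(b) If (3) also holds, every pair $(\epsilon,B)$ is produced by a reconstruction.
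\end{theorem}

\pf Part (a) is the classical argument for Seifert forms, and uses no dynamics. The difference $D=L_\iota-\epsilon L_{\iota_0}$ is symmetric and additive. If $\alpha$ bounds a 2-chain in $N$, both linking numbers are the intersection number of that chain with $\beta$, computed in the respective orientations. Hence $D(\alpha,\beta)=0$. Now let $(\alpha,\beta)$ and $(\alpha',\beta')$ be homologous disjoint pairs. Choose $\beta''$ homologous to $\beta$ and disjoint from $\alpha\cup\alpha'$. Then
\[
D(\alpha,\beta)=D(\alpha,\beta'')=D(\alpha',\beta'')=D(\alpha',\beta').
\]
So $D$ depends only on the homology classes.

For (b), let $p_i$ and $p_i'$ count the signed passages of two cycles through the $i$th tube of $H$. A full twist in that tube adds $\pm p_ip_i'$ to their linking number. Clasping tube $i$ with tube $j$ adds $\pm(p_ip_j'+p_jp_i')$. These forms generate all symmetric integer forms on $H_1(H;\Z)$. Starting from $\iota_0|_H$ or its mirror image, we can therefore add the pullback of $B$. Composition with $\varphi_T$ gives an embedding of $N$ satisfying (\ref{eq:link}). Theorem~\ref{thm:main} turns it into a reconstruction. \epf

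Thus the choice of observable acts on linking numbers through one sign and $g(g+1)/2$ freely adjustable integers. For a geometric Lorenz attractor, let $p,q$ count the turns of an orbit around the two lobes. The linking tables of its reconstructions are exactly
\[
\pm L_{\iota_0}+a\,pp'+b\,(pq'+qp')+c\,qq',\qquad a,b,c\in\Z .
\]

The theorem also identifies the intrinsic linear combinations. A finite sum $\sum_{i<j}c_{ij}L(\gamma_i,\gamma_j)$ over periodic orbits has the same absolute value in all reconstructions if and only if $\sum_{i<j}c_{ij}B([\gamma_i],[\gamma_j])=0$ for every symmetric $B$. In a solid torus with orbit periods $p_i$, the condition is $\sum_{i<j}c_{ij}p_ip_j=0$.

\subsection{Annular attractors}

Let $N=[0,1]\times S^1\times S^1$, with coordinates $(r,\phi,\psi)$ and $\dot\phi>0$. This describes a driven oscillator that is trapped in an annulus, with driving phase $\phi$. Let $\iota_0$ be the standard embedding as nested tori of revolution, with $\phi$ the angle about the axis. A periodic orbit has winding numbers $(p,q)$ in $(\phi,\psi)$.

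\begin{theorem}\label{thm:annulus}
For every large integer $a$ there is a reconstruction, enclosed in a genus-one bounding torus, with linking numbers
\begin{equation}
L_a=L_{\iota_0}+a(a-1)pp'+(a-1)(pq'+qp')+qq'.
\label{eq:annulus}
\end{equation}
For $a\ne a'$, the diffeomorphism between neighborhoods of the two reconstructed attractors does not extend to any enclosing solid torus.
\end{theorem}

\pf Put
\[
\iota_a(r,\phi,\psi)=\iota_0\bigl(r,\;a\phi+\psi,\;(a-1)\phi+\psi\bigr).
\]
The change of angles has determinant $1$, so $\iota_a$ is an embedding with the parity of $\iota_0$. For large $a$ we have $a\dot\phi+\dot\psi>0$. Corollary~\ref{cor:braid} gives the reconstruction, and its proof gives the bounding torus.

By Theorem~\ref{thm:link}(a) we may compute $B$ on any representatives. Take a cycle of class $(p,q)$ on an inner torus and one of class $(p',q')$ on an outer torus. With the appropriate handedness for $\iota_0$, their linking number is $pq'$. Under $\iota_a$ it becomes $(ap+q)((a-1)p'+q')$. Subtraction gives (\ref{eq:annulus}).

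The form $L_{a'}-L_a$ has determinant $-(a'-a)^2$, so it has rank two. Suppose the diffeomorphism extended to a solid torus. Theorem~\ref{thm:link}(a), applied to that solid torus and to cycles carried close to $A$ by the flow, would give rank at most one. \epf

The effect is visible on periodic orbits whenever their rotation numbers $\rho=q/p$ differ, as they do in forced relaxation oscillators \cite{Levi}. For three orbits with $\rho_1\ne\rho_2$, put
\[
\Delta=\frac{L(\gamma_0,\gamma_1)}{p_0p_1}-\frac{L(\gamma_0,\gamma_2)}{p_0p_2}.
\]
Changes in the parity, global torsion, and knot type of the solid torus with phase $\phi$ can alter only the sign of $\Delta$. Equation (\ref{eq:annulus}) changes it by $(a-1+\rho_0)(\rho_1-\rho_2)$, which is unbounded. The classification of embedded solid tori in \cite{RLG} is not affected. What fails for these attractors is the step in its appendix that extends a diffeomorphism from a neighborhood of the attractor to a solid torus.

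\section{Perestroikas}

The reconstructions found here are stable. The map $\Phi_h$ depends continuously in $C^1$ on $h$ and $X$ in $C^n$, and $N$ remains a trapping region under small changes of $X$. Hence each class in Theorem~\ref{thm:main} is realized by an open set of observables. By the Weierstrass theorem this set contains polynomials in the coordinates provided by assumption (2).

The same observable also serves on an open set of control parameters. Orbits may be created and destroyed there, but the isotopy class of the reconstruction stays fixed.

\section{Summary and Conclusions}

For an $n$-dimensional flow with a disk section, the isotopy classes of scalar reconstructions in $\R^n$ coincide with the isotopy classes of all embeddings. For $n=3$ their linking numbers are exactly those in Eq.~(\ref{eq:link}). For $n\ge4$ there are exactly $2^{g+1}$ classes. The mechanism is common to all of them. For annular attractors, parity, global torsion, and knot type do not account for all reconstructions.

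The theorem concerns suitable observables. It does not say that a prescribed measurement gives an embedding, and we have no bound on the degree of a polynomial observable. Outside assumption (3), for example when the attractor contains a saddle-focus, we have proved only the invariance statements and Corollary~\ref{cor:braid}. Whether every class is realized there remains open.

\appendix
\section{Construction of the observable}

\subsection{Introduction}

Write $(x_1,\dots,x_n)$ for the coordinates on $\R^n$, with $x=x_1$ and $y=x_2$. A {\it companion field} has the form
\[
V=(x_2,\dots,x_n,J)
\]
for some function $J$. We call an embedding $\Psi$ {\it holonomic} on a set where $\Psi_*X=fV$ for a companion field $V$ and a function $f>0$. If $f=1$, then $\Psi=\Phi_h$ with $h=x\circ\Psi$.

We first make the embedding holonomic outside the slab $|x|<1$, and collect all knotting and twisting inside the slab. We then rebuild the two passages through the slab so that they are holonomic and take prescribed times. A shift along trajectories finally gives $f=1$.

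Adding twists above the axis and removing them below is the device used for holonomic knots in \cite{Vas,BW}. Following a path by means of many loops comes from the theory of nondegenerate curves \cite{Little}. The control of travel times rests on the next lemma. Throughout, $m=n-1\ge2$.

\subsection{Sums of coordinates}

A {\it positive coordinate} is a positive function on $\R^m$ that is the first component of an embedding $\R^m\to\R^m$. By changing the sign of another component, we may take the embedding to preserve orientation.

\begin{lemma}\label{lem:sum}
Every smooth nonnegative function with compact support on $\R^m$ is a limit, in $C^1$ on compact sets, of finite sums of positive coordinates.
\end{lemma}

\pf The limits form a closed convex cone $\mathcal C$ that is invariant under diffeomorphisms of $\R^m$. For $\varepsilon>0$ the function $e^{\varepsilon w_2}/(1+w_1^2)$ is a positive coordinate; the other components are $w_1,w_3,\dots,w_m$. Hence $1/(1+w_1^2)\in\mathcal C$. Averaging over rotations gives $b(|w|^2)\in\mathcal C$, where
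\[
b(u)=\int_{S^{m-1}}\frac{d\omega}{1+u\omega_1^2}
\]
and $d\omega$ has mass one. We have $b(0)=1$, $b'<0$, and $b(\infty)=0$. So $u\mapsto b^{-1}(e^{-u})$ is a diffeomorphism of $[0,\infty)$. Write it as $u\kappa(u)^2$, with $\kappa$ smooth and positive. Then $k(w)=\kappa(|w|^2)w$ is a diffeomorphism of $\R^m$, and
\[
b(|k(w)|^2)=e^{-|w|^2}.
\]
Thus $\mathcal C$ contains all Gaussians. It therefore contains their convolutions with the given function, and so the function itself. \epf

\subsection{Crossing a slab in a prescribed time}

In either half-space $y\ne0$, we parametrize the trajectories of a companion field by $x$. Put $s=1/|y|$, and let a prime denote the derivative $y^{-1}V$. The change of variables
\begin{equation}
(x_2,\dots,x_n)\mapsto(s,s',\dots,s^{(m-1)})
\label{eq:jets}
\end{equation}
is triangular and does not involve $J$. It is a diffeomorphism onto $\R^m_+=(0,\infty)\times\R^{m-1}$. The travel time along a trajectory is $\int s\,dx$.

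Let $W$ be a finite disjoint union of closed $m$-disks. For a real function $s(x,w)$, $w\in W$, put
\[
j_xs=(s,\partial_xs,\dots,\partial_x^{m-1}s)(x,\cdot):W\to\R^m .
\]
Call $s$ {\it regular} if every $j_xs$ is an embedding. By (\ref{eq:jets}), a positive regular function describes embedded flow tubes of a companion field.

Three {\it elementary operations} preserve regularity: adding a function of $x$, multiplying by a positive function of $x$, and reparametrizing $x$ increasingly. Each acts on the jets by affine maps whose linear parts are triangular with positive diagonal. An operation that is trivial near the ends can be deformed linearly to the identity. It therefore preserves the homotopy class of the path $j_xs$.

Take the linear equation of order $m$ with characteristic roots $\pm i,\dots,\pm i\lfloor m/2\rfloor$, together with $0$ if $m$ is odd. Let $c(t)$ be its fundamental row of solutions, with Wronskian matrix $R(t)$ and $R(0)=R(2\pi)=I$. We regard $R$ as a loop in $GL(m,\R)$. For $m=2$ it is one full rotation.

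\begin{lemma}\label{lem:slab}
Let $e_x:W\to\R^m_+$, $-1\le x\le1$, be a smooth path of embeddings, with $e_x=j_xs^0$ near $x=\pm1$. Let $T>0$ be a smooth function on $W$. For every sufficiently large integer $K$ there is a positive regular $s$, equal to $s^0$ near $x=\pm1$, such that
\[
\int_{-1}^1s(x,w)\,dx=T(w).
\]
Among paths of embeddings $W\to\R^m$ with fixed ends, $j_xs$ is homotopic to $e_x$ followed by $K$ circuits of the loop $R(t)e_1$.
\end{lemma}

\pf {\it Step 1.} Choose closed end intervals $I_\pm$ such that $e_x=j_xs^0$ on their neighborhoods. Make them so short that
\[
T_0=T-\int_{I_-\cup I_+}s^0\,dx>0 .
\]
Fix a bump function $\beta(x)$ of integral one supported in the interior of $I_-$. There is $\varepsilon>0$ such that $s^0+\beta(x)u(w)$ is positive and regular on $I_-$ whenever $\|u\|_{C^1}<\varepsilon$.

{\it Step 2.} Extend $T_0\circ e_0^{-1}$ to a nonnegative function with compact support. Lemma~\ref{lem:sum} gives orientation-preserving embeddings $F_i:\R^m\to\R^m$, $1\le i\le l$, such that the first components $f_i$ of $F_i\circ e_0$ are positive and
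\[
\Bigl\|T_0-\sum_if_i\Bigr\|_{C^1}<\varepsilon/2 .
\]
By the disk theorem each $F_i\circ e_0$ is isotopic to $e_0$. Insert into the path an excursion to each $F_i\circ e_0$ and back along the same route. This does not change its homotopy class.

{\it Step 3.} Keep $s^0$ on slightly larger intervals than $I_\pm$. Subdivide the rest of the path finely by embeddings $e^{(0)},\dots,e^{(K)}$ that include all the $F_i\circ e_0$. This is possible for every large $K$. On the $k$th of $K$ consecutive intervals of length $2\pi$, put
\[
s(t,\cdot)=c(t)\bigl[e^{(k-1)}+\chi(t)(e^{(k)}-e^{(k-1)})\bigr].
\]
Here $\chi$ is a fixed function equal to $0$ near $t=0$ and to $1$ near $t=2\pi$. In the $C^1$ norm on $W$,
\[
j_ts=R(t)e^{(k-1)}+O\bigl(\|e^{(k)}-e^{(k-1)}\|\bigr).
\]
The path and the loop are compact. So for a fine subdivision $s$ is regular, and its jets follow the path multiplied by $K$ circuits of $R$. This is the stated homotopy class.

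Consecutive pieces join smoothly. At the two outer junctions the derivatives through order $m-1$ agree with those of $s^0$. Local mollification there changes the jets arbitrarily little, and so preserves regularity. Reparametrize the middle part to restore the interval $[-1,1]$.

{\it Step 4.} We now have points $a_i$ with $s(a_i,\cdot)=f_i>0$. Make $s$ positive by adding a function of $x$ that vanishes on $I_\pm$ and at the $a_i$. Next multiply by a positive function $\omega(x)$, equal to $1$ on $I_\pm$. Choose it so that, between these intervals, $\omega\,dx$ is weakly close to the sum of unit masses at the $a_i$. Since $x\mapsto s(x,\cdot)$ is continuous in $C^1$, we can arrange that
\[
u=T-\int_{-1}^1\omega s\,dx
\]
has $C^1$ norm below $\varepsilon$. Then $\omega s+\beta u$ has all the required properties. \epf

\subsection{A handlebody around the attractor}

{\bf Boxes.} Fix the embedding $\iota$. Near $e\in E$ choose coordinates $(\xi,\eta,\zeta)\in\R\times\R\times\R^{n-2}$ in which the linear part of $X$ is ${\rm diag}(\lambda,-\mu,M)$. Arrange that the local unstable manifold is the $\xi$ axis, the local stable manifold is $\xi=0$, and the cuts arrive with $\eta>0$. Use a norm with $\langle\zeta,M\zeta\rangle\le-\nu|\zeta|^2$, $\nu>\mu$. Since the $\xi$ axis is invariant,
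\[
(\dot\eta,\dot\zeta)=(-\mu\eta,M\zeta)+o(|(\eta,\zeta)|)
\]
as the point tends to $e$. For fixed small $\varepsilon$, the wedge $\mathcal K=\{|\zeta|\le\varepsilon\eta\}$ is therefore forward invariant near $e$. By (3b) and compactness, the trajectories from the cuts enter its interior within a bounded time.

Put $h_e=\pm\xi+\eta+\ell(\zeta)$, with $\ell$ linear and nonzero on every complex eigenvector of $M$. In an eigenbasis, the Jacobian of $\Phi_{h_e}$ at $e$ is a Vandermonde matrix times a nonsingular diagonal matrix. Thus $\Phi_{h_e}$ is a chart near $e$, and in it $X$ is a companion field. Choose the sign so that this chart has the orientation of $\iota$. For a suitable constant $C$, the following hold near $e$.

(i) The separatrices have opposite signs of $x$. On them $|x|$ increases and $|x_j|<C|x|$.

(ii) On $\mathcal K\cap\{\xi=0\}$, apart from $e$, we have $x>0$, $y<0$, and $|x_j|<Cx$.

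(iii) The only point of $\mathcal K$ with $x=y=0$ is $e$.

Statements (i) and (ii) follow from the linear terms. For (iii), $x=0$ in $\mathcal K$ gives $|\xi|\le2\eta$, and then $y=-(\lambda+\mu)\eta+O(\varepsilon\eta)+o(\eta)$.

Let $U_e$ be the box $|x|\le\delta$, $|x_j|\le C\delta$ for $j\ge2$. For small $\delta$ the boxes are disjoint. They miss $\Sigma$ and the first-return segments from the uncut disks. A trajectory from a cut meets only the box of its limit, and enters through the face $x=\delta$ with $y<0$. Each separatrix leaves through a face $x=\pm\delta$ and meets no further box before $\Sigma$.

Choose small {\it exit disks} in these faces around the separatrices. Trajectories that start in a thin strip around a cut follow the cut's trajectories and then a separatrix. So they enter the box within $\mathcal K$, and they either tend to $e$ or leave through the interior of an exit disk.

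{\bf Squeezing.} Let $\Sigma'\subset{\rm int}\,\Sigma$ consist of slightly smaller disks. Choose them so that their interiors contain all first returns and all first arrivals from the exit disks.

On a cut disk choose an isotopy $k_a$, $0\le a\le1$, starting at the identity, such that $k_1$ moves the smaller disk into the thin strip. It can have compact support away from the cut and the boundary. Parametrize the flow tube over this support by $(w,t)$, where $t\in[0,1]$ is the fraction of the return time. Put
\[
G(w,t)=(k_{a(t)}(w),t).
\]
Here $a(t)=0$ near $t=0,1$, and $a(t)=1$ on an open interval containing all $t$ at which the tube meets a box. Extended by the identity, $G$ is a diffeomorphism of $N$ isotopic to the identity. It suffices to prove the theorem for $G_*X$, which we rename $X$. The return map is unchanged. In each box the field has been multiplied by a positive function that equals $1$ near $e$. Every trajectory from a cut disk of $\Sigma'$ now enters a box within $\mathcal K$.

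{\bf The handlebody.} The {\it junctions} are the boxes and thin flow-thickenings of the disks of $\Sigma'$. The {\it tubes} are swept out by the outgoing faces of the thickened disks, and by the exit disks, until they reach the next junction. They are disjoint by uniqueness of solutions. Let $H$ be the union of the junctions and tubes. By (3c), $A\subset{\rm int}\,H$; we keep only the component that contains the connected set $A$. Also
\begin{equation}
A\cap U_e\subset\mathcal K .
\label{eq:wedge}
\end{equation}
Rounding corners and applying $G^{-1}$ gives the handlebody used in Sec.~\ref{sec:prelim}.

\subsection{Normal position}

{\bf Arches.} Let $V_0$ be the companion field with $J=-x_{n-1}$. Its solution $x=r\cos t$ projects to a clockwise circle in the $(x,y)$ plane. For $r\ge2$, a thin flow tube around the part $x\le-1$ is a {\it left arch}. One around the part $x\ge1$ is a {\it right arch}.

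Give each junction its own integer radius $r\ge2$. Place a thickened disk as a slice of the left arch of that radius, with the orientation of $\iota$ and with flow lines going to flow lines. Its outgoing tube and its incoming tubes follow the arch.

Place a box by the chart $\Phi_{h_e}$, translated so that $e$ lies at $(-r,0,\dots,0)$. Connect it to $x=-1$ by three leads with disjoint projections near the circle of radius $r$. The entry lead lies in $y<0$. The lead of the right separatrix lies in $y>0$. The lead of the left separatrix crosses $y=0$ along a circle centered on the $x$ axis, and then passes above the box and the other exit lead.

These leads can be made holonomic. The two exit curves lift to embedded curves $(x,\dot x,\dots,x^{(n-1)})$. Extending $J=x^{(n)}$ off the lifts gives a companion field near them. The curves depend only on the box, so the exit disks can be taken small enough to follow them. For the entry lead, take a disk in the face $x=\delta$, $y<0$, that contains the ends of all incoming tubes. Continue it backward for a short distance. The elementary operations stretch this piece to $x=-1$ and confine its projection near the chosen curve.

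We call the box with its leads an arch too. It is a neighborhood of an unknotted tree, because its projection has no crossings. All arches are continued slightly into the slab.

\begin{lemma}\label{lem:normal}
The embedding $\iota|_H$ is isotopic to an embedding $\Psi$ with the following properties. Outside the slab $|x|<1$, and near its boundary, $\Psi$ is holonomic and its image lies in arches as just described. Inside the slab the image consists of tubes in $y>0$ along which $x$ increases and tubes in $y<0$ along which $x$ decreases. Every tube of $H$ crosses the upper half of the slab.
\end{lemma}

\pf By the disk theorem, put each junction and the adjacent ends of its tubes in the prescribed position. The arches are unknotted, so the remaining parts of the tubes can be pushed out of balls around them. Regard those parts as framed arcs, and the arches as vertices on the negative $x$ axis.

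For $n=3$ apply Alexander's braiding argument \cite{Alex}, as is done for branched manifolds in \cite{FW}. Divide the counterclockwise parts of the projected arcs into short pieces, each passing only over or only under the rest of the diagram. Throw each piece across the origin, above or below everything else. The vertices stay fixed, and all arcs now run clockwise. Place the additional passages through the negative $x$ axis on further left arches. What remains is a framed braid from the outgoing ends of the left arches to their incoming ends. Comb its crossings and twists into the upper half of the slab, and lead its strands through right arches and the lower half.

For $n\ge4$ the cores can be moved, by general position, so that each goes once around in this way. Any twist is placed in the upper half of the slab. \epf

\subsection{Matching the travel times}

Where $\Psi$ is holonomic, write $\Psi_*X=fV$. Near $E$ we have $f=1$.

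{\bf Speeding up.} Let $v(x,y)\ge1$ equal $1$ near the projections of the saddles, and a constant $\Lambda$ outside small disks centered on them. In each disk let $v$ be a nondecreasing function of the radius. Put $\mathcal D=vV$ and
\[
\Theta=(x,\mathcal Dx,\dots,\mathcal D^{n-1}x).
\]
This map does not involve $J$, and it is triangular. Its second component is $vy$, with $\partial_y(vy)\ge1$. For $j\ge2$, $\mathcal D^jx$ is affine in $x_{j+1}$ with coefficient $v^{j-1}\partial_y(vy)$. So $\Theta$ is a diffeomorphism of $\R^n$. Deforming $v$ linearly to $1$ gives an isotopy to the identity.

The map $\Theta$ carries $vV$ to a companion field. Replacing $\Psi$ by $\Theta\circ\Psi$ therefore replaces $f$ by $f/v$.

By (iii) and (\ref{eq:wedge}), a saddle is the only point of $A$ with its $(x,y)$ projection. If the disks are small, then $f=1$ at all points near $A$ that project into them. Taking $\Lambda\ge\max f$, we obtain
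\[
0<f\le1\ \text{near }A,\qquad f=1\ \text{near }E .
\]
Extend $f$ smoothly through the tubes in the slab, with $0<f\le1$.

{\bf Collecting the deficit.} Every trajectory in $A\setminus E$ crosses $\{x=0,\ y>0\}$. So the compact set $A\cap{\rm supp}(1-f)$ is covered by finitely many flow boxes whose zero-time sections lie in this half-hyperplane. Let $(w,t)$ be their coordinates, with $X=\partial_t$.

Near $A$, write $1-f=\sum_jg_j$, where $g_j\ge0$ has compact support in the $j$th flow box. With a narrow bump function $\beta\ge0$ of integral one at $t=0$, put
\[
d_j=\beta(t)\int g_j(w,t')\,dt',\qquad
\sigma_j=\int_{-\infty}^t(g_j-d_j)\,dt' .
\]
Both functions have compact support in the flow box. Their sums $d$ and $\sigma$ satisfy
\begin{equation}
f+d+X\sigma=1\quad\text{near }A .
\label{eq:cocycle}
\end{equation}
Here $d\ge0$ is supported in the upper half of the slab, away from $x=\pm1$, and $\sigma$ vanishes near $E$.

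{\bf Rebuilding the slab.} In each half of the slab let $W$ be the set of flow lines. Their positions, in the coordinates (\ref{eq:jets}), form a path $e_x$. Apply Lemma~\ref{lem:slab} to both halves, with the same large even $K$ and with
\[
T(w)=\int(f+d)\,dt ,
\]
where the integral follows the trajectory $w$ of $X$ through that half.

Redefine $\Psi$ in the slab. Send the point reached at time $t$ after entry to the point reached along the new curve $w$ at time $\int_0^t(f+d)\,dt'$. The total times agree, so the new map equals the old one near both ends. The result is an embedding of $H$ with
\[
\Psi_*X=(f+d)V
\]
for a companion field $V$ on its image.

We check that the isotopy class is unchanged. A homotopy of paths of embeddings $W\to\R^m_+$ gives an isotopy of the tubes. Homotopies in $\R^m$ suffice, because they can be translated into $\R^m_+$ with their boundaries fixed. The parametrization along flow lines does not affect the class.

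For $n\ge4$, $K$ circuits of $R$ are null-homotopic, since $K$ is even and $\pi_1SO(m)=\Z_2$.

For $n=3$, the field on the right arches is that of $\dddot x=-\Lambda^2\dot x$. It carries $(1,y,x_3)$, $y>0$, to $(1,-y,x_3)$. In the coordinates $(s,s')=(|y|^{-1},-x_3|y|^{-3})$ this map is the identity. The two halves of the slab and these connecting trajectories thus form a product of $\R^2_+$ with an interval. The flow crosses the upper half with $x$ increasing and acquires $K$ rotations at its end. It crosses the lower half with $x$ decreasing and acquires $K$ opposite rotations at its beginning. These cancel.

{\bf Shifting along trajectories.} Let $\widetilde\varphi_t$ be the flow of $\widetilde X=X/(f+d)$ near $A$. For $0\le a\le1$ put
\[
S_a(q)=\widetilde\varphi_{a\sigma(q)}(q).
\]
Differentiation gives
\[
dS_a(X)=(f+d+aX\sigma)\,\widetilde X\circ S_a .
\]
By (\ref{eq:cocycle}) the factor equals $(1-a)(f+d)+a$, which is positive. In directions transverse to the flow, $dS_a$ induces the same isomorphism as a flow map. Near $E$, $S_a$ is the identity. Hence $S_a$ is a local diffeomorphism along $A$. It maps each trajectory in $A$ monotonically and bijectively to itself. By compactness, all the $S_a$ are embeddings of a common neighborhood of $A$.

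For $a=1$ the factor is $1$, so $(\Psi\circ S_1)_*X=V$. Therefore
\[
\Psi\circ S_1=\Phi_h,\qquad h=x\circ\Psi\circ S_1 .
\]
This map is an embedding isotopic to $\iota$ near $A$. By Sec.~\ref{sec:prelim}, this proves Theorem~\ref{thm:main}. \epf

\begin{thebibliography}{99}
\bibitem{Packard} N. H. Packard, J. P. Crutchfield, J. D. Farmer, and R. S. Shaw, Phys. Rev. Lett. {\bf 45}, 712 (1980).
\bibitem{Takens} F. Takens, in {\it Dynamical Systems and Turbulence}, Lecture Notes in Mathematics {\bf 898} (Springer, 1981), p. 366.
\bibitem{SYC} T. Sauer, J. A. Yorke, and M. Casdagli, J. Stat. Phys. {\bf 65}, 579 (1991).
\bibitem{ToC} R. Gilmore and M. Lefranc, {\it The Topology of Chaos} (Wiley, 2002).
\bibitem{RLG} N. Romanazzi, M. Lefranc, and R. Gilmore, Phys. Rev. E {\bf 75}, 066214 (2007); arXiv:0705.3470.
\bibitem{GLR} R. Gilmore, C. Letellier, and N. Romanazzi, J. Phys. A {\bf 40}, 13291 (2007).
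\bibitem{TG} T. D. Tsankov and R. Gilmore, Phys. Rev. Lett. {\bf 91}, 134104 (2003).
\bibitem{CG09} D. J. Cross and R. Gilmore, Phys. Rev. E {\bf 80}, 056207 (2009).
\bibitem{CG10} D. J. Cross and R. Gilmore, Phys. Rev. E {\bf 82}, 056211 (2010).
\bibitem{Vas} V. A. Vassiliev, J. Knot Theory Ramif. {\bf 6}, 115 (1997).
\bibitem{BW} J. S. Birman and N. C. Wrinkle, J. Knot Theory Ramif. {\bf 9}, 293 (2000); arXiv:math/9810026.
\bibitem{TNG} T. D. Tsankov, A. Nishtala, and R. Gilmore, Phys. Rev. E {\bf 69}, 056215 (2004).
\bibitem{EW} T. Ekholm and M. Wolff, Algebr. Geom. Topol. {\bf 2}, 449 (2002).
\bibitem{GW} J. Guckenheimer and R. F. Williams, Publ. Math. IH\'ES {\bf 50}, 59 (1979).
\bibitem{Hirsch} M. W. Hirsch, {\it Differential Topology} (Springer, 1976), Chaps. 2 and 8.
\bibitem{Levi} M. Levi, Mem. Amer. Math. Soc. {\bf 32}, no. 244 (1981).
\bibitem{Little} J. A. Little, J. Differential Geom. {\bf 4}, 339 (1970).
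\bibitem{Alex} J. W. Alexander, Proc. Natl. Acad. Sci. USA {\bf 9}, 93 (1923).
\bibitem{FW} J. Franks and R. F. Williams, Trans. Amer. Math. Soc. {\bf 291}, 241 (1985).
\end{thebibliography}

\end{document}
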